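# Existence and critical disorder of the anomalous Floquet Anderson insulator in a continuously driven optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for an anomalous Floquet Anderson insulator (AFAI) under continuous driving has so far been numerical and experimental. We prove that the phase exists on the infinite lattice, in the honeycomb model of Dutta *et al.* (arXiv:2312.13589) with static on-site disorder of width $W$. For large modulation depth $F$ and resonant frequency $\Omega$, all bulk states are exponentially localized and the edge pumps one particle per period whenever $Ce^{-F/2}\le W/\Omega\le c\sqrt F$. For $W/\Omega\ge C\sqrt F$ the system is a trivial insulator, and in between it delocalizes at every quasienergy. The critical disorder is therefore set by the peak tunneling amplitude.

---

Periodic driving can produce chiral edge states even when every bulk band has zero Chern number [1,2]. Such an anomalous Floquet topological insulator has been realized with ultracold atoms in a honeycomb lattice with continuously modulated tunneling [3]. Titum *et al.* [4] predicted that disorder can localize all of its bulk states while the edge keeps pumping a quantized charge. This phase is the AFAI. Dutta *et al.* [5] found numerical evidence for it under continuous driving, on lattices up to $80\times80$, near $F=2$ and for $0.4\le W/\Omega\le0.7$. Experiments have since observed disorder-driven transitions [6] and signatures of the AFAI [7].

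Finite samples cannot establish complete localization, and the rigorous theory has left this question open. Shapiro and Tauber [8] constructed the invariants of the AFAI, taking localization as a hypothesis. Localization has been proved for quantum walks and networks in which independent random phases multiply a fixed unitary [9]. That structure is lost when a static potential acts during the hopping. Ducatez and Huveneers [10] treated a static potential with weak driven hopping, whereas the AFAI needs hopping strong enough to move a particle by a full bond in each pulse.

Here we prove both localization and quantized pumping for the model of Ref. [5], and we determine the critical disorder up to a constant factor. To our knowledge this is the first existence proof of an AFAI with static disorder and a continuous drive. It requires $F$ to be large. At $F=2$ we prove less, as stated below.

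The bond vectors from sublattice $A$ to sublattice $B$ are $\mathbf e_1=(0,1)$ and $\mathbf e_{2,3}=(\mp\sqrt3/2,-1/2)$. Let $X_\gamma$ exchange the two ends of every bond of type $\gamma$. The Hamiltonian is ($\hbar=1$)

$$H(t)=\sum_{\gamma=1}^3J_\gamma(t)X_\gamma+V,\tag{1}$$

where the site energies $V_x$ are independent and uniform on $[-W/2,W/2]$. The drive of Ref. [5] is

$$J_\gamma(t)=J\exp\!\big[F\cos\big(\Omega t+\tfrac{2\pi}3(\gamma-1)\big)\big].\tag{2}$$

Its period is $\tau=2\pi/\Omega$, and each pulse has area $\mathcal A=J\tau I_0(F)$, with $I_0$ the modified Bessel function. We also allow other bounded real periodic pulses. We start each period at $-\tau/6$ and write $U$ for the evolution over one period.

*Anomalous Floquet topological insulator.*—Divide the period into three equal windows $T_1,T_3,T_2$, in this order. Their centers $t_\gamma$ are the peaks of Eq. (2). An *ideal drive of order* $m\ge1$ consists of pulses $J^0_\gamma$ supported in $T_\gamma$, each of area $m\pi/2$. For odd $m$ and $W=0$ it carries every bulk particle around a hexagon in two periods [1]. With $w=W\tau$, we measure the distance from this situation by

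$$\delta=\sum_\gamma\int_0^\tau|J_\gamma-J_\gamma^0|\,dt,\qquad \sigma=\sum_\gamma\int_{T_\gamma}|J^0_\gamma|\,\frac{|t-t_\gamma|}{\tau}\,dt,\qquad \eta=\frac{\delta+w\sigma}{\min(1,w)}.\tag{3}$$

The numerator of $\eta$ bounds the leakage between hexagons caused by imperfect pulses and by the disorder itself. The denominator is the spread of the random phases that detune the hexagons. Nathan *et al.* [11] noted, without a localization proof, that short pulses make the disorder-induced hopping small in the frame of the ideal drive. We work in that frame.

*Effect of disorder on the bulk.*—Let $P_\lambda$ be the eigenprojections of $U$ and $d$ the graph distance. For an open arc $\Delta$ of the unit circle, define

$$q(x,y)=\sum_{\lambda\in\Delta}\sqrt{P_\lambda(x,x)P_\lambda(y,y)}\le1 .$$

We call $U$ *localized on* $\Delta$ if its spectrum there is almost surely pure point with finite multiplicities and, for some $\mu>0$ and every $p$,

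$$\mathbb P\big(q(x,y)>e^{-\mu d(x,y)}\big)\le C_p\,(1+d(x,y))^{-p}.\tag{4}$$

We call $U$ *completely localized* if this holds on the whole circle. In that case $\sup_n|\langle x|U^n|y\rangle|\le q(x,y)$, so all moments of a wave packet stay bounded in time. By the Borel–Cantelli lemma, almost surely $q(x,y)\le C_Ve^{\mu\sqrt{|x|}-\mu d(x,y)}$.

**Theorem 1.** *There is an absolute constant $c>0$ such that $U$ is completely localized whenever $W>0$ and $\eta\le c$. One can take $\mu\ge c\ln(1/\eta)$.*

**Theorem 2.** *Suppose $\int_0^\tau|J_\gamma|\,dt\le\mathcal A_0$, and let $J_*$ bound the supremum of each $|J_\gamma|$ plus the variation of $J_\gamma$ over a period. Then $U$ is completely localized for $W\ge C(\mathcal A_0)(\Omega+J_*)$.*

For short non-overlapping pulses of area $\pi/2$, which may be smooth, $\delta=0$. Theorem 1 then covers all $0<w\le c/\sigma$, and so proves for these drives the localization at arbitrarily weak disorder argued in Ref. [4]. For the drive (2) with $F\ge1$ we show that

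$$\eta\le C\,\frac{|\mathcal A-m\pi/2|+me^{-F/2}}{\min(1,W/\Omega)}+C\,\frac{m\max(1,W/\Omega)}{\sqrt F},\qquad J_*\le3Je^F.\tag{5}$$

*Charge pumping.*—Write $x=(x_1,x_2)$, with the line $x_2=0$ bisecting a row of type-1 bonds. Restricting $H$ to $x_2>0$ creates a zigzag edge, with Floquet operator $U_E$. Fill the strip $0<x_2\le R$ with fermions. Let $\Theta$ project on $x_1<0$ and $\chi_R$ on $x_2>R$. The charge carried across $x_1=0$ in $n$ periods is [4,8]

$$N_R(n)=\operatorname{Tr}\big[(U_E^{-n}\Theta U_E^n-\Theta)(\chi_0-\chi_R)\big].$$

**Theorem 3.** *If $U$ is completely localized, there are a nonrandom integer $\nu$ and a constant $C$ such that*

$$\limsup_{R\to\infty}\mathbb E\,|N_R(n)-\nu n|\le C\quad\text{for all }n\ge1.\tag{6}$$

*In Theorem 1, $\nu=1$ for odd $m$ and $\nu=0$ for even $m$. In Theorem 2, $\nu=0$.*

The error in the pumped charge thus does not accumulate. The proof also assigns an integer $\nu(\varepsilon)$ to any quasienergy with $e^{-i\varepsilon\tau}$ in a localized arc. In a spectral gap this is the edge index of Ref. [12], which equals the winding number of Ref. [2].

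To describe transitions, take a smooth function $g$ on the circle and sum over the two sites $y$ of a unit cell:

$$M_p(n)=\sum_y\mathbb E\sum_xd(x,y)^p\,|\langle x|U^ng(U)|y\rangle|^2.$$

We call the system *delocalized at* $\varepsilon$ if $M_{p_1}(n)/n$ is unbounded for every $g$ equal to $1$ near $e^{-i\varepsilon\tau}$. Here $p_1$ is an absolute constant fixed in the proof.

**Theorem 4.** *Consider a continuous path of parameters with $W>0$ and $\varepsilon\tau$ fixed. If $\nu(\varepsilon)$ is defined at both ends and takes different values there, then the system is delocalized at $\varepsilon$ somewhere on the path.*

The area $\mathcal A=\pi/2$ corresponds to $\Omega=4JI_0(F)$, and then $Je^F$ is of order $\Omega\sqrt F$. Theorems 1–4 and Eq. (5) give the main result.

**Corollary.** *There are absolute constants $F_0,c,C>0$ such that, for the drive (2) with $F\ge F_0$ and $\Omega=4JI_0(F)$:*

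1. *The system is an AFAI with $\nu=1$ for $Ce^{-F/2}\le W/\Omega\le c\sqrt F$.*
2. *It is completely localized with $\nu=0$ for $W/\Omega\ge C\sqrt F$.*
3. *For every quasienergy $\varepsilon$, it is delocalized at $\varepsilon$ for some $W_c(\varepsilon)$ with $c\sqrt F\le W_c(\varepsilon)/\Omega\le C\sqrt F$.*

*Item 1 persists under a detuning $|\mathcal A-\pi/2|\le c\min(1,W/\Omega)$.*

*Discussion.*—The AFAI is not confined to disorder comparable to $\Omega$. A pulse lasts about $\tau/\sqrt F$, and disorder spoils the transfer only when it dephases a bond within that time. The phase also survives the loss of all spectral gaps. Indeed, for $W\ge\Omega$ the spectrum is the whole circle, because large regions of nearly constant potential shift the clean bands through the entire Floquet zone.

Lowering $\Omega$ at fixed $W/\Omega$ takes $\mathcal A$ through the values $m\pi/2$. For $m$ up to order $\sqrt F\min(1,\Omega/W)$, with $W/\Omega\ge Cme^{-F/2}$, the system alternates between an AFAI and a trivial insulator. Theorem 4 forces delocalization at every quasienergy between successive phases. Such transitions were studied by numerics and field theory in Refs. [4,13].

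We have not computed $F_0$, and the value our proof gives is far larger than $2$. Complete localization at intermediate disorder for $F=2$, $\Omega/J=8.7$ therefore remains a numerical finding of Ref. [5]. At those parameters we prove that $\nu(0)=\nu(\Omega/2)=1$ for small $W$. Theorems 2 and 4 then give the trivial insulator at strong disorder, and a delocalization point at each of these two quasienergies. We do not show that transitions are unique. Our pumped charge is that of Ref. [4], rather than the bath-dependent flux response computed in Ref. [5].

*Conclusion.*—The continuously driven honeycomb lattice has an AFAI phase in the thermodynamic limit. At large modulation depth the phase begins at exponentially weak disorder and ends at a disorder of the order of the peak tunneling amplitude. Extending the proof to the speckle disorder and higher bands of the experiments [6,7] remains open.

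---

# Supplementary materials

## I. Floquet theory in finite volume

We set $\tau=1$ and shift time so that a period is $[0,1]$. Put $\bar w=\min(1,w)$ and $r=7$, and let $B(x,\ell)$ be the closed ball in the graph distance. Constants $C,c$ may change from line to line. They are absolute in Secs. I and II.

Call $H(t)=H^{(0)}(t)+\sum_zV_zQ_z(t)$ *admissible* if:

- it is bounded, Hermitian, 1-periodic and covariant under lattice translations;
- $\sum_zQ_z(t)=1$;
- $H^{(0)}_{xy}=0$ for $d(x,y)>r$, and $(Q_z)_{xy}=0$ unless $d(x,y)\le r$ and $d(x,z)\le r$.

Here $V_z=wv_z$, with independent $v_z$ uniform on $[-\frac12,\frac12]$. A family is *continuous* if $w>0$ varies continuously and the entries of $H^{(0)}$ and $Q_z$ vary continuously in $L^1(dt)$. Define

$$a=\sup_{V,x}\sum_{y\ne x}\int_0^1|H_{xy}|\,dt,\qquad K=a/\bar w.$$

Conjugation with exponential weights and Gronwall's inequality give

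$$|U(t,t')_{xy}|\le e^{C_H(1+|t-t'|)-d(x,y)}.\tag{S1}$$

The constant $C_H$ is locally uniform in a continuous family. The bound also holds for the restriction $H_\Lambda$ to any set $\Lambda$, whose Floquet operator we denote by $U_\Lambda$. For smooth $f$, expanding in a Fourier series shows that $f(U)_{xy}$ decays faster than any power of $d(x,y)$.

The first lemma uses a common shift of all potentials, a device employed in Ref. [10] following Chulaevsky.

**Lemma 1.** *For finite $\Lambda$ and $|\zeta|=1$,*

$$\mathbb P\big(\operatorname{dist}(\zeta,\operatorname{spec}U_\Lambda)\le\kappa\big)\le C|\Lambda|^2\kappa/\bar w.$$

*Proof.* The potentials entering $H_\Lambda$ range over a cube of side $w$ and dimension $k\le C|\Lambda|$. Adding $b$ to all of them multiplies $U_\Lambda$ by $e^{-ib}$. Cut the cube into segments parallel to $(1,\dots,1)$. If $b$ ranges over a length $l$ on a segment, a given eigenvalue is within $\kappa$ of $\zeta$ for a set of $b$ of measure at most $\pi\kappa(1+l/2\pi)$. The segments start on $k$ faces of total area $kw^{k-1}$, and the integral of $l$ over these faces is $w^k$. The probability is therefore at most $\pi|\Lambda|\kappa(k/w+1/2\pi)$. ∎

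A *local Floquet state* on $B(x,\ell)$ at quasienergy $\varepsilon$ is a set of bounded measurable functions $\psi_y(t)$, $y\in B(x,\ell)$, such that

$$i\dot\psi_y=(H\psi)_y,\qquad\psi_y(1)=e^{-i\varepsilon}\psi_y(0)\qquad\text{for }y\in B(x,\ell-r).$$

The remaining sites form the *shell*, where no condition is imposed. With $\|\psi_y\|=\sup_t|\psi_y(t)|$, define

$$\Gamma_\ell(x,\varepsilon)=\sup\Big\{\|\psi_x\|:\ \max_{y\in B(x,\ell)}\|\psi_y\|\le1\Big\}.$$

This depends only on the potentials in $B(x,\ell)$.

The function $\Gamma_\ell$ is jointly upper semicontinuous in $\varepsilon$, the $v_z$ and the parameter of a continuous family. To see this, take a sequence of normalized states. Along a subsequence the interior components converge uniformly by Arzelà–Ascoli, and the shell components converge weak-$*$ in $L^\infty$. The integrated equation passes to the limit.

**Lemma 2.** *Let $\Lambda=B(x,\ell-r)$ and $\kappa=\operatorname{dist}(e^{-i\varepsilon},\operatorname{spec}U_\Lambda)>0$. Every local Floquet state on $B(x,\ell)$ obeys*

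$$\max_\Lambda\|\psi_y\|\le C_1a\ell^2\kappa^{-1}\max_{\rm shell}\|\psi_y\|.$$

*Proof.* On $\Lambda$ we have $i\dot\psi=H_\Lambda\psi+u$, with $\int\|u\|_2\,dt\le Ca\ell^2\max_{\rm shell}\|\psi_y\|$. Duhamel's formula gives $(e^{-i\varepsilon}-U_\Lambda)\psi(0)=\xi$ with $\|\xi\|_2\le\int\|u\|_2\,dt$. Hence $\|\psi(t)\|_2\le(1+\kappa^{-1})\int\|u\|_2\,dt$. Finally, $\kappa\le2$. ∎

## II. A criterion for localization

We adapt multiscale analysis [14] to local Floquet states. The disorder enters the hypotheses only through $K$ and the initial estimate (S2), which is what allows both very small and very large $w$.

**Proposition 3.** *There are absolute constants $p_0,\theta$ with the following property. Suppose that, for an integer $\ell\ge\max(r,K)$, some $h\ge\theta\ln\ell$ and $x$ in either sublattice,*

$$\mathbb P\big(\Gamma_\ell(x,\varepsilon)\ge e^{-h}\big)<\ell^{-p_0}.\tag{S2}$$

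*Then $U$ is localized on an arc around $e^{-i\varepsilon}$, with $\mu\ge ch/\ell$. The same arc and constants work for all nearby members of a continuous family.*

*Proof.* By upper semicontinuity there is a closed interval $I$ around $\varepsilon$ such that $\mathbb P(\sup_I\Gamma_\ell\ge e^{-h})\le\ell^{-p_0}$ for all nearby members. We may also assume $K\le2\ell$ for them. Set

$$Y_k=2^{k+7},\qquad\ell_{k+1}=Y_k\ell_k,\qquad h_{k+1}=(Y_k-17)h_k,$$

with $\ell_0=\ell$ and $h_0=h$. Since $\sum_k17/Y_k<\frac12$, we have $h_k/\ell_k\ge h/2\ell$.

Call $x$ *$k$-bad* at $\varepsilon$ if $\Gamma_{\ell_k}(x,\varepsilon)>e^{-h_k}$. Let $\pi_k$ be the supremum, over pairs with $d(x,x')>2\ell_k$, of the probability that both sites are $k$-bad at a common $\varepsilon\in I$. Then $\pi_0\le\ell^{-p_0}$.

*Step 1: changing scale.* Write $Y=Y_k$, $L=\ell_{k+1}$ and $M=e^{h_k/Y}$. Call $x$ *resonant* at $\varepsilon$ if, for some $1\le j<Y$, the spectrum of $U_{B(x,j\ell_k-r)}$ comes within $C_1aL^2/M$ of $e^{-i\varepsilon}$.

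Suppose that $x$ is not resonant, and that $B(x,L-\ell_k)$ does not contain four $k$-bad sites at mutual distances above $2\ell_k$. We claim that $x$ is not $(k+1)$-bad.

The bad sites are covered by three balls of radius $2\ell_k$. They therefore meet the shells of at most 15 of the balls $B(x,j\ell_k)$. For a local Floquet state on $B(x,L)$, let $b_j$ be the maximum of $\|\psi_y\|$ on $B(x,j\ell_k)$. This is nondecreasing in $j$. If shell $j$ has no bad site, Lemma 2 gives $b_j\le Me^{-h_k}b_{j+1}$. This happens for at least $Y-16$ values of $j$, so

$$\|\psi_x\|\le e^{-h_k(1-1/Y)(Y-16)}b_Y\le e^{-h_{k+1}}b_Y.$$

*Step 2: probabilities.* Let $d(x,x')>2L$. If both sites are resonant at one $\varepsilon$, two independent spectra come within $2C_1aL^2/M$ of each other. Conditioning on one spectrum and applying Lemma 1 bounds this probability by $CKY^2L^8/M\le CL^{11}/M$.

Otherwise, if both sites are $(k+1)$-bad at $\varepsilon$, Step 1 gives four separated $k$-bad sites near one of them. These form two independent pairs. Hence

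$$\pi_{k+1}\le C\ell_{k+1}^8\pi_k^2+C\ell_{k+1}^{11}e^{-h_k/Y_k}.$$

We have $\ln\ell_{k+1}\le C(k+1)^2\ln\ell$ and $h_k/Y_k\ge2^{k-8}\theta\ln\ell$. Choosing first $p_0$ and then $\theta$ large, induction gives $\pi_k\le\ell^{-p_0(3/2)^k}$. Thus $\pi_k$ decays faster than any power of $\ell_{k+1}$.

*Step 3: eigenfunctions.* Let $D=d(x,y)$ satisfy $20\ell_k\le D<20\ell_{k+1}$. Outside an event of probability $CD^4\pi_k\le C_pD^{-p}$, for each $\varepsilon\in I$ one of the balls $B(x,D/3)$, $B(y,D/3)$ has no $k$-bad site. If it is the first, iterating the definition of $\Gamma_{\ell_k}$ shows that every Floquet state at $\varepsilon$ obeys

$$\|\psi_x\|\le e^{-hD/6\ell}\max_{z\in B(x,D/2)}\|\psi_z\|.$$

The same holds with $y$ in the other case.

Any solution satisfies $\|\psi_z\|\le|\psi_z(0)|+\sum_{z'\ne z}\int|H_{zz'}||\psi_{z'}|\,dt$. For an orthonormal family, Bessel's and Minkowski's inequalities then give $\sum_\alpha\|\psi^\alpha_z\|^2\le(1+a)^2$.

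Let $\psi^\alpha$ and $\phi^\alpha$ be two orthonormal families of eigenstates with matching quasienergies $\varepsilon_\alpha\in I$. Splitting the sum according to which ball has no bad site, and using Cauchy–Schwarz, we obtain

$$\sum_\alpha|\psi^\alpha_x(0)||\phi^\alpha_y(0)|\le C(1+a)D\,e^{-hD/6\ell}.\tag{S3}$$

First apply (S3) to an eigenbasis of $U_\Lambda$ and let $\Lambda$ exhaust the lattice. Since $U_\Lambda\to U$ strongly, the right side bounds $|\langle x|U^ng(U)|y\rangle|$ for all $n$ and all continuous $g$ with $|g|\le1$ supported in the arc. By Borel–Cantelli, the orbit $U^ng(U)|y\rangle$ is almost surely dominated by one square-summable function. It is then precompact, so the spectrum in the arc is pure point.

Next apply (S3) to $\psi^\lambda\propto P_\lambda|x\rangle$ and $\phi^\lambda\propto P_\lambda|y\rangle$. This gives Eq. (4). Finally, $\sum_xq(x,y)<\infty$ almost surely for every $y$, so each $P_\lambda$ has finite trace. ∎

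If (S2) holds at every $\varepsilon$, finitely many arcs cover the circle and $U$ is completely localized, locally uniformly in the family.

## III. Edge flow in the disordered system

Let $U$ be localized on $\Delta$, an arc or the whole circle. Let $f$ be a smooth degree-one map of the circle to itself, equal to $1$ outside $\Delta$. Such maps were used for this purpose in Refs. [8,12]. Put $\mathcal E=f(U_E)\oplus1$ on the full lattice, and

$$N^f_R(n)=\operatorname{Tr}\big[(\mathcal E^{-n}\Theta\mathcal E^n-\Theta)(1-\chi_R)\big].$$

For $f(\lambda)=\lambda$ this is $N_R(n)$.

**Proposition 4.** *There is a nonrandom integer $\nu$, independent of $f$, such that*

$$\mathbb E|N_R^f(n)-\nu n|\le C+C_n/R\qquad(n,R\ge1).\tag{S4}$$

*It is constant along any continuous path of admissible Hamiltonians that is localized around a given quasienergy with locally uniform arcs and constants.*

*Proof.* Call a uniformly bounded random operator $O$ *local* if $\mathbb E|O_{xy}|$ decays faster than any power of $d(x,y)$. Call it *confined* to a set if $\mathbb E|O_{xy}|$ also decays faster than any power of the distance from $x$ to that set. We use three facts.

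- Products of local operators are local, and they are confined wherever one factor is. This follows from Cauchy–Schwarz and the boundedness of the entries.
- The commutator of a local operator with $\Theta$ is confined to $x_1=0$. Its commutator with $\chi_R$ is confined to $x_2=R$.
- An operator confined to both a vertical and a horizontal line has $\sum_{x,y}\mathbb E|O_{xy}|\le C$, which bounds its expected trace norm.

By Eq. (4), functions of $U$ that are bounded by $2$ and vanish outside $\Delta$ are local, with common constants.

*Step 1: a cut that commutes with $U$.* Let $P_\Delta$ be the spectral projection on $\Delta$. Let $\Pi_R$ be the sum of those $P_\lambda$, $\lambda\in\Delta$, with $\operatorname{Tr}P_\lambda\chi_R>\frac12\operatorname{Tr}P_\lambda$. It decreases with $R$.

If $y_2>R$ and $P_\lambda$ is not in this sum, then $P_\lambda(y,y)\le\operatorname{Tr}P_\lambda(1-\chi_R)$. Therefore

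$$P_\lambda(y,y)\le\sum_{z_2\le R}\sqrt{P_\lambda(y,y)P_\lambda(z,z)},\qquad\|(P_\Delta-\Pi_R)|y\rangle\|^2\le\sum_{z_2\le R}q(y,z).$$

The mirror argument bounds $\|\Pi_R|y\rangle\|$ for $y_2\le R$. So $\Pi_R-P_\Delta\chi_R$ is confined to $x_2=R$, uniformly in $R$.

*Step 2: the integer.* Set $\mathcal B=1+(f(U)-1)\Pi_0$. This is unitary, and its powers are local uniformly in the exponent. By Duhamel's formula and (S1), $f(U_E)^n\chi_0-f(U)^n\chi_0$ is confined to $x_2=0$. With Step 1, it follows that $Z_n=\mathcal E^n\mathcal B^{-n}$ differs from $1$ by an operator confined to $x_2=0$, with constants depending on $n$.

For any unitary $Z$ of this kind, $Z^*\Theta Z-\Theta$ is trace class. The trace of a trace-class difference of two orthogonal projections is an integer [15]. We denote this integer by $\operatorname{fl}(Z)$. It is additive under products.

It is also unchanged if $\Theta$ is replaced by $\Theta+O$, with $O$ confined to $x_1=0$. Indeed, writing $Z=1+Z'$, the change is

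$$\operatorname{Tr}(Z'^*O+OZ'+Z'^*OZ')=\operatorname{Tr}\,O(ZZ^*-1)=0.$$

Consequently $\operatorname{fl}(Z)$ is invariant under conjugation of $Z$ by local unitaries and under translations along the edge. By ergodicity of those translations, $\nu=\operatorname{fl}(Z_1)$ is nonrandom. Since $Z_{n+1}=(\mathcal E^nZ_1\mathcal E^{-n})Z_n$, we get $\operatorname{fl}(Z_n)=n\nu$.

*Step 3: the pumped charge.* We have

$$\mathcal E^{-n}\Theta\mathcal E^n-\Theta=\mathcal B^{-n}(Z_n^*\Theta Z_n-\Theta)\mathcal B^n+\Phi,\qquad\Phi=\mathcal B^{-n}\Theta\mathcal B^n-\Theta.$$

The first term has trace $n\nu$ and is confined to both axes. Inserting $1-\chi_R$ changes its trace by at most $C_n/R$ in mean.

The operator $\Phi$ is confined to $x_1=0$ uniformly in $n$, and also to the upper half-plane. Decompose

$$1-\chi_R=(\Pi_0-\Pi_R)+(1-\Pi_0)(1-\chi_R)+\Pi_0(\Pi_R-P_\Delta\chi_R).$$

Each of the three terms gives a trace-class operator when multiplied by $\Phi$.

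- The first contributes $\sum_\lambda\operatorname{Tr}P_\lambda\Phi P_\lambda=0$, because $\mathcal B$ is a scalar on the finite-dimensional range of each $P_\lambda$.
- For the second, $(1-\Pi_0)\Phi(1-\Pi_0)=0$, because $\mathcal B=1$ on the range of $1-\Pi_0$. Its contribution therefore equals $-\operatorname{Tr}\,\Pi_0\Phi(1-\Pi_0)[\chi_R,\Pi_0]$. This operator is confined to $x_1=0$ and to $x_2=R$, uniformly in $n$ and $R$.
- The third gives an operator confined to the same two lines, by Step 1.

This proves (S4).

*Step 4: constancy.* In a neighborhood with uniform constants, choose $n$ and then $R$ so that $|\mathbb EN^f_R(n)/n-\nu|<\frac14$ throughout. By (S1), $\mathbb EN_R^f(n)$ is continuous in the Hamiltonian and in $f\in C^\infty$. The integer $\nu$ is therefore locally constant. Any two allowed maps $f$ are joined by interpolating their phases, so $\nu$ does not depend on $f$. ∎

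Since $N_R^f$ does not involve $\Delta$, shrinking the arc leaves $\nu$ unchanged. This defines $\nu(\varepsilon)$. Under complete localization it is independent of $\varepsilon$, and the choice $f(\lambda)=\lambda$ gives Eq. (6).

## IV. Effect of the pulse shape on the localization of the bulk

**Proof of Theorem 1 and its value of $\nu$.** Let $H_0=\sum_\gamma J^0_\gamma X_\gamma$, with propagator $U_0(t)$. In the window $T_\gamma$ define

$$S(t)=e^{-i\alpha(t)X_\gamma},\qquad\alpha(t)=\int_{t_\gamma-1/6}^tJ^0_\gamma\,dt'-\frac{m\pi}2\,1_{t>t_\gamma}.$$

Then $U_0(t)=S(t)G(t)$. Here $G(t)$ is the ordered product of the factors $(-iX_\gamma)^m$ for the peaks already passed, so it is a permutation times a phase.

For odd $m$, the sequence $1,3,2,1,3,2$ takes each site once around a hexagon. For even $m$, $G$ moves no site. In both cases $U_0(2)=\pm1$, and $U_0(t)|x\rangle$ is supported within distance $3$ of $x$.

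Consider the admissible family

$$H_s=H_{\rm ref}+s(H-H_{\rm ref}),\qquad H_{\rm ref}=H_0+SVS^*,\qquad0\le s\le1.$$

We have $\|V-SVS^*\|\le w|\alpha|$ and $\int_{T_\gamma}|\alpha|\,dt\le\int_{T_\gamma}|J_\gamma^0||t-t_\gamma|\,dt$. Hence

$$\int_0^1\|H-H_{\rm ref}\|\,dt\le\delta+w\sigma=\eta\bar w.$$

In the frame of $U_0$ the Hamiltonian becomes

$$\tilde H_s=U_0^*(H_s-H_0)U_0=\mathcal D+s\,\mathcal K,\qquad\mathcal D=G^*VG,\quad\mathcal K=U_0^*(H-H_{\rm ref})U_0.$$

It has period $2$ and range at most $7$, and it is admissible after rescaling time. Its Floquet operator is $\pm U_s^2$. The term $\mathcal D$ is diagonal, and

$$b:=\sup_{V,x}\sum_y\int_0^2|\mathcal K_{xy}|\,dt\le C\eta\bar w.$$

In particular $K\le C\eta\le r$ for small $\eta$.

We verify (S2) with $\ell=r$. Let $\kappa$ be the distance from $\exp(-i\int_0^2\mathcal D_{xx}dt)$ to the prescribed Floquet multiplier. The equation at the single site $x$ gives

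$$\Gamma_r\le(1+\kappa^{-1})b\le3b/\kappa.$$

By Lemma 1 applied to $\mathcal D$, there is an absolute $\kappa_0>0$ with $\mathbb P(\kappa\le\kappa_0\bar w)<r^{-p_0}$. Outside this event $\Gamma_r<C'\eta$. So (S2) holds with $e^{-h}=C'\eta$, at every quasienergy and every $s$, once $\eta$ is below an absolute constant.

Proposition 3 now shows that $U_s^2$ is completely localized, locally uniformly in $s$, with $\mu\ge c\ln(1/\eta)$. The same then holds for $U_s$. Each eigenspace of $U_s^2$ splits into at most two eigenspaces of $U_s$, and splitting does not increase $q$, by Cauchy–Schwarz. At $s=0$ the perturbation is absent, so $H_{\rm ref}$ is completely localized for every $w>0$ and every $\sigma$.

By Proposition 4 it remains to compute $\nu$ for $H_{\rm ref}$. During $T_\gamma$, each bond of type $\gamma$ evolves by $e^{-iV/6}(-iX_\gamma)^me^{-iV/6}$. A site whose bond is cut by the edge acquires only a phase. Thus $U_E$ is a permutation times diagonal phases.

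For even $m$ the permutation is trivial and $\nu=0$. For odd $m$, a site in the lowest row stays in place during $T_1$, then moves by $-\mathbf e_3$ and by $\mathbf e_2$. Its net displacement is $(-\sqrt3,0)$, one lattice period along the edge. Every other site follows an uncut hexagon and returns after two periods. Hence $N_R(n)=n$ for even $n$, and $\nu=1$. ∎

**Proof of Theorem 2 and its value of $\nu$.** Here $w\ge1$ and $K\le3\mathcal A_0$. Fix an integer $\ell\ge\max(r+1,3\mathcal A_0)$. For a local Floquet state bounded by $1$, put $\phi_y=e^{iV_yt}\psi_y$. Summing over the three neighbors of $x$,

$$i\dot\phi_x=\sum_yH_{xy}(t)\,e^{i(V_x-V_y)t}\phi_y,$$

and each neighbor satisfies $\int|\dot\phi_y|\,dt\le3\mathcal A_0$.

Suppose that $|V_x-V_y|\ge\kappa_0w$ for all three neighbors and that $|1-e^{i(V_x-\varepsilon)}|\ge\kappa_0$. This fails with probability at most $C\kappa_0$. Integration by parts gives

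$$\sup_t|\phi_x(t)-\phi_x(0)|\le\frac{3(2+3\mathcal A_0)J_*}{\kappa_0w}.$$

Since $\phi_x(1)=e^{i(V_x-\varepsilon)}\phi_x(0)$, the quantity $\Gamma_\ell$ is at most $1+\kappa_0^{-1}$ times this bound. Choosing $\kappa_0$ small and then $w/J_*$ large gives (S2) at every $\varepsilon$.

The estimate holds equally for the pulses $sJ_\gamma$, $0\le s\le1$. No charge moves at $s=0$, so $\nu=0$ by Proposition 4. ∎

**Proof of Eq. (5).** Write $J_\gamma(t)=\mathcal A\rho(t-t_\gamma)$, with $\rho(t)=e^{F\cos2\pi t}/I_0(F)$ of unit integral. For $F\ge1$ we have $I_0(F)\ge ce^F/\sqrt F$. So $\rho(t)\le C\sqrt Fe^{-8Ft^2}$ on $|t|\le\frac12$.

On $\frac16\le|t|\le\frac12$ we have $\cos2\pi t\le\frac12-c(|t|-\frac16)$. The weight $\beta$ of $\rho$ on this set is therefore at most $Ce^{-F/2}$. Also $\beta\le\frac23$, because $\rho$ decreases with $|t|$.

Choose $J^0_\gamma=\frac{m\pi}{2(1-\beta)}\rho(t-t_\gamma)$ on $T_\gamma$. Then

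$$\delta\le3|\mathcal A-m\pi/2|+3m\pi\beta,\qquad\sigma\le Cm/\sqrt F.$$

This gives the bound on $\eta$. Each pulse has one maximum per period, so $J_*\le3Je^F$. ∎

## V. Delocalization between phases

**Proof of Theorem 4.** We follow the strategy developed for static systems in Ref. [16]. It suffices to show that absence of delocalization at $\varepsilon$ implies (S2). If that held along the whole path, Propositions 3 and 4 would make $\nu(\varepsilon)$ constant. Constants in this section may depend on the Hamiltonian and on $g$.

Put $\zeta=e^{-i\varepsilon}$. Assume $M_{p_1}(n)\le C(1+n)$ for some $g$ equal to $1$ near $\zeta$, and let $\zeta'=(1+\beta)\zeta$ with $0<\beta\le1$. Expand $g(U)(U-\zeta')^{-1}$ in a geometric series. The remainder $(1-g(U))(U-\zeta')^{-1}$ is a smooth function of $U$, uniformly in $\beta$. This yields

$$\mathbb E\big|(U-\zeta')^{-1}_{yz}\big|\le C\beta^{-2}(1+d(y,z))^{-p_1/2}.\tag{S5}$$

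Take $\ell$ large, $\Lambda=B(x,\ell-r)$ and $\beta=\ell^{-\theta-p_0-7}$. By Lemma 1, except with probability $C\ell^{-p_0-1}$, the distance $\kappa$ from $\zeta$ to $\operatorname{spec}U_\Lambda$ is at least $\ell^{-p_0-5}$. We work outside that exceptional event.

Let $\psi$ be a local Floquet state on $B(x,\ell)$ bounded by $1$. Let $\psi'$ solve the same equation with the same shell values, but with $\psi'(1)=\zeta'\psi'(0)$ on $\Lambda$. The resolvent identity gives

$$\|\psi'(t)-\psi(t)\|_2\le\beta\kappa^{-1}\|\psi(0)\|_2\le C\ell^{-\theta-1}.$$

Let $\phi$ equal $\psi'$ on $\Lambda$ and zero elsewhere. It solves $i\dot\phi=H\phi+u$ on the full lattice. The source $u$ is supported within $2r$ of the sphere $d(x,\cdot)=\ell$, and $\sum_z\int|u_z|\,dt\le C\ell^2$. By (S1),

$$(U-\zeta')\phi(0)=\xi,\qquad|\xi_z|\le C\ell^2e^{-|d(x,z)-\ell|}.$$

Propagating $\phi(0)$ through one period with (S1), we find

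$$\Gamma_\ell(x,\varepsilon)\le C\ell^{-\theta-1}+C\ell^2\sum_{y,z}e^{-d(x,y)}\big|(U-\zeta')^{-1}_{yz}\big|\,e^{-|d(x,z)-\ell|}.$$

By (S5), the last term has mean at most $C\beta^{-2}\ell^{4-p_1/2}$. Fix $p_1=6(\theta+p_0)+40$, so that this mean is at most $C\ell^{-\theta-p_0-2}$. Markov's inequality then gives (S2) with $h=\theta\ln\ell$ for all large $\ell$. ∎

## VI. The clean system at $F=2$, $\Omega/J=8.7$

We show that $\nu(0)=\nu(\Omega/2)=1$ for small $W>0$.

The area of a pulse inside its own window is

$$\mathcal A_{\rm in}=\frac{2\pi}{8.7}\Big[\frac{I_0(2)}3+\frac2\pi\sum_{k\ge1}\frac{I_k(2)}k\sin\frac{k\pi}3\Big],\qquad I_k(2)=\sum_{j\ge0}\frac1{j!\,(j+k)!}.$$

The values $I_0,I_1,I_2,I_4,I_5\approx2.2796,\ 1.5906,\ 0.6889,\ 0.0507,\ 0.0098$, with the remaining terms contributing less than $10^{-4}$, give

$$1.312<\mathcal A_{\rm in}<1.315,\qquad\mathcal A<1.65,\qquad\mathcal A_{\rm out}:=\mathcal A-\mathcal A_{\rm in}<0.334.$$

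In momentum space, $X_\gamma=\sigma_x\cos k_\gamma+\sigma_y\sin k_\gamma$ with $k_\gamma=\mathbf k\cdot\mathbf e_\gamma$. The Floquet matrix lies in $SU(2)$ and has eigenvalues $e^{\pm iE}$, $0\le E\le\pi$. The angle $E$ is the geodesic distance from the identity. Changing the Hamiltonian therefore changes $E$ by at most the time integral of the norm of the change.

For non-overlapping pulses of area $b$, multiplying the three rotations gives

$$\cos E=\cos^3b-\Sigma\sin^2b\cos b,\qquad\Sigma=\sum_{\gamma<\gamma'}\cos(k_\gamma-k_{\gamma'})\in[-\tfrac32,3].\tag{S6}$$

Multiply the parts of the pulses outside their windows by $s\in[0,1]$. We check that $E\ne0,\pi$ throughout.

1. Dropping those parts changes $E$ by at most $3\mathcal A_{\rm out}<1.002$. For $b=\mathcal A_{\rm in}$ we have $0.253<\cos b<0.256$. Then (S6) gives $\cos E<0.38$, so $E>1.18$. The gap at $0$ stays open.
2. If $\Sigma\le2.2$, the same comparison has $\cos E>-0.52$, so $\pi-E>1.02$. The gap at $\pi$ stays open at these momenta.
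3. If $\Sigma\ge2.2$, replace $X_{\gamma'}$ by $X_\gamma$ throughout each window $T_\gamma$. This gives non-overlapping pulses of area $b\in[\mathcal A_{\rm in},\mathcal A]$. Each pulse puts half of its outer part in each of the other windows, so $E$ changes by at most
$$\mathcal A_{\rm out}\sum_{\gamma<\gamma'}\|X_\gamma-X_{\gamma'}\|\le\mathcal A_{\rm out}\sqrt{3(6-2\Sigma)}<0.74.$$
For $b\le\pi/2$, (S6) gives $\cos E\ge\cos3b$, so $\pi-E\ge3b-\pi>0.79$. For $b\ge\pi/2$ it gives $\cos E\ge0$. The gap at $\pi$ stays open here too.

At $s=0$, raise the area from $\mathcal A_{\rm in}$ to $\pi/2$. Along the way $|\cos E|\le3\cos b<1$. We have thus joined the drive (2) to an ideal drive of order $1$ with both gaps open.

For small $W>0$ the gaps persist along this compact path, and along the further path $H_s$ of Sec. IV to $H_{\rm ref}$. Localization holds trivially on an arc inside a gap. Proposition 4 and the value $\nu=1$ for $H_{\rm ref}$ therefore give $\nu(0)=\nu(\Omega/2)=1$. ∎
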